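\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Dh}{\mathrm{DH}}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous crystals and real cameral curves]
{Continuous crystals and real cameral curves for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a geometric model for tensor products of the continuous crystals of a finite
Coxeter group $W$. It uses no Lie group, and covers $H_3$, $H_4$ and all dihedral groups.
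We show that $B(\nu)$ occurs in $B(\lambda)\otimes B(\mu)$ if and only if there is a
homogeneous polynomial map from the plane to the real orbit space $V/W$ taking the values
$\lambda,\mu,\nu$ at $(1,0),(0,1),(1,1)$. The space of these maps carries a measure
defined by a determinant of periods. We prove that the Littlewood-Richardson and
Duistermaat-Heckman measures of the crystals are images of this measure.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The purpose of this paper is to find a geometry behind the continuous crystals of a finite
Coxeter group $W$. Using Pitman transforms, Biane, Bougerol and O'Connell \cite{bbo}
attached a crystal $B(\lambda)$ to each point $\lambda$ of the Weyl chamber. They derived
from it a Duistermaat-Heckman measure and a Littlewood-Richardson measure. When $W$ is the
Weyl group of a compact Lie algebra, these measures describe the projection of an adjoint
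orbit and the sum of two orbits, and the tensor product rule solves Horn's problem. For
the other Coxeter groups there are no orbits, and the polytopes of \cite{bbo} were offered
as substitutes for the missing varieties. We show that for every $W$ both measures, and
the tensor product rule, come from a space of real algebraic curves which is defined by
the ring of invariants alone.

The idea is the following. Two elements $A,B$ of a compact Lie algebra determine a cameral
curve (see \cite{donagi}), obtained by evaluating the invariant polynomials on $sA+tB$.
This is the spectral curve of an integrable system, whose action variables are periods.
If $W$ preserves no lattice, then the matrices and the Liouville tori disappear. The
curves, their periods and the volume form which these define still make sense, and we
prove that they compute the measures of \cite{bbo}.

For the symmetric group our curves are the hyperbolic plane curves. They have
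determinantal representations by the work of Vinnikov \cite{vinnikov} and Helton and
Vinnikov \cite{hv}, which gives our tensor product criterion in that case. Speyer
\cite{speyer} used them to solve Horn's problem and to recover hives. Still in type $A$,
Alekseev, Neitzke, Xu and Zhou \cite{anxz} relate periods of real spectral curves to
Gelfand-Tsetlin patterns. For dihedral groups, Berenstein and Kapovich \cite{bk} studied
the analogue of Horn's problem by means of buildings. We know of no earlier description
by curves for a noncrystallographic group, where a determinantal representation is not
available. Our proof is the same for all $W$. Its main tool is the deformation of a curve
with fixed periods, an idea from Whitham theory \cite{krichever}.

We identify measures and their supports. We do not construct the root operators on the
space of curves, and we obtain nothing on Kazhdan-Lusztig polynomials, which was a further
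hope expressed in \cite{bbo}.

\subsection{}
The plan is as follows. In section 2 we recall what we need on crystals, define hyperbolic
curves, and extend to them an approximation theorem of Nuij (proposition \ref{nuij}).
Section 3 introduces the periods and the period measure, whose invariance is proposition
\ref{inv}. In section 4 we study deformations with fixed periods. They satisfy a
reciprocity law (proposition \ref{recip}) and an integration by parts formula
(proposition \ref{ibp}). The main result is theorem \ref{main} in section 5. It is proved
by showing that the curves define a Markov operator which commutes with the Laplacian of
the chamber and has finite range. The integration by parts requires some control near
singular curves, and this is deferred to an appendix.

\section{Hyperbolic curves}
This section introduces the two objects which we shall compare.

\subsection{Notation}
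We refer to \cite{humphreys} for reflection groups. Let $W$ be a finite irreducible
reflection group of a Euclidean space $V$ of dimension $r$. (The reducible case follows by
taking products.) The scalar product is extended bilinearly to $V_\C$. Roots are
normalized by $|\alpha|^2=2$, there are $N$ positive roots, and $C$ is the open Weyl
chamber. The polynomial $h(v)=\prod_{\alpha>0}\langle\alpha,v\rangle$ is harmonic.

Let $p=(p_1,\ldots,p_r)$ be basic invariants, of degrees $d_1=2<d_2\leq\cdots\leq d_r$,
with $p_1(v)=|v|^2$. Then $\sum(d_k-1)=N$, and $|\det dp|=\kappa h$ on $C$ for a constant
$\kappa>0$. The map $p$ is proper on $V_\C$, and it is a homeomorphism from $\bar C$ onto
$p(V)$. The discriminant is the squarefree polynomial $\delta$ such that
$h^2=\delta\circ p$.

\subsection{Tensor products of continuous crystals}\label{recall}
The crystal $B(\mu)$ is a set of paths in $V$, and tensor product is concatenation. The
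highest weights of $B(\lambda)\otimes B(\mu)$ are the end points of those paths
$\lambda+\eta$, $\eta\in B(\mu)$, which stay in $\bar C$. We define the {\it tensor cone}
$$\Gamma=\{(\lambda,\mu,\nu)\in\bar C^3;\ B(\nu)\text{ is a component of }
B(\lambda)\otimes B(\mu)\}.$$
Let
$$J_\lambda(\zeta)=\mathrm{const}\cdot
\frac{\sum_{w\in W}\det(w)e^{\langle\zeta,w\lambda\rangle}}{h(\lambda)h(\zeta)},
\qquad J_\lambda(0)=J_0(\zeta)=1,$$
be the generalized Bessel function. We use the following results from sections 4 and 5
of \cite{bbo}.
\begin{enumerate}[(a)]
\item In string coordinates $x\in\R^N$, the above paths $\eta$ form a set
$M^{\lambda,\mu}$, and the end point is $\nu=\lambda+\mu-\ell(x)$ with $\ell$ linear. The
set of triples $(\lambda,\mu,x)$ is closed, and $M^{\lambda,\mu}$ is bounded, locally
uniformly in $(\lambda,\mu)$. It increases when dominant vectors are added to $\lambda$
and $\mu$. For $\lambda,\mu\in C$ it is a convex polytope of positive volume.
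\item For $\lambda,\mu\in C$, take the image of Lebesgue measure on $M^{\lambda,\mu}$ by
$\nu$, multiply it by $h(\nu)$, and normalize it. This probability
$\gamma_{\lambda,\mu}$, the {\it Littlewood-Richardson measure}, satisfies
\begin{equation}\label{product}
J_\lambda(\zeta)J_\mu(\zeta)=\int J_\nu(\zeta)\,\gamma_{\lambda,\mu}(d\nu).
\end{equation}
\item Let $\Dh_\lambda$ be the normalized Duistermaat-Heckman measure, that is, the law of
the weight of a uniform element of $B(\lambda)$. If $\mu$ is at distance more than
$|\lambda|$ from the walls, then $\gamma_{\lambda,\mu}$ is the translate of $\Dh_\lambda$
by $\mu$, multiplied by $h(\nu)/h(\mu)$.
\end{enumerate}
Expanding the exponentials, one has $J_\nu(\zeta)=\sum f_i(\nu)f_i(\zeta)$ for a suitable
homogeneous basis $(f_i)$ of the invariant polynomials. Therefore (\ref{product})
characterizes $\gamma_{\lambda,\mu}$ among compactly supported measures on $\bar C$, and
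$\gamma_{\lambda,\mu}$ is weakly continuous in $(\lambda,\mu)$.

\begin{lemma}\label{supp}
The cone $\Gamma$ is the support of the measure
$$\Lambda=h(\lambda)^2h(\mu)^2\,\gamma_{\lambda,\mu}(d\nu)\,d\lambda\,d\mu .$$
\end{lemma}
\begin{proof}
By (a) and (b), $\Gamma$ is closed, and its fibre over $(\lambda,\mu)\in C^2$ is the
support of $\gamma_{\lambda,\mu}$. By weak continuity this fibre lies in the support of
$\Lambda$. Finally, if $(\lambda,\mu,\nu)\in\Gamma$ and $\rho\in C$, then
$(\lambda+\rho,\mu+\rho,\nu+2\rho)\in\Gamma$ by (a), and we may let $\rho\to0$.
\end{proof}

\subsection{Basic definition}
For $i=0,1,2$, let $\A_i$ be the space of $r$-tuples $Q=(Q_1,\ldots,Q_r)$ of real
polynomials in $z$ with $\deg Q_k\leq d_k-i$. We give it the Lebesgue measure of the
coefficients. Note that $\dim\A_2=N$ and $\dim\A_1=N+r$. We identify $P\in\A_0$ with the
binary forms $P_k(s,t)=s^{d_k}P_k(t/s)$.

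\begin{definition}
A hyperbolic curve is an element $P$ of $\A_0$ such that $P(s,t)\in p(V)$ for all
$(s,t)\in\R^2$. We then write $P(s,t)=p(v_P(s,t))$ with $v_P(s,t)\in\bar C$, and put
$$\lambda(P)=v_P(1,0),\qquad\mu(P)=v_P(0,1),\qquad\nu(P)=v_P(1,1).$$
The curve is strict if $v_P(s,t)\in C$ for $(s,t)\neq0$. It is simple if, moreover, the
$2N$ complex zeros of $\delta(P(z))$ are distinct.
\end{definition}

We denote by $\HH\supset\HH^\circ\supset\HH^s$ the sets of hyperbolic, strict and simple
curves. They are semialgebraic. The first is closed in $\A_0$ and the other two are open.
Since $|v_P|^2=P_1$ is a nonnegative quadratic form,
\begin{equation}\label{proper}
|v_P(s,t)|\leq|s|\,|\lambda|+|t|\,|\mu| .
\end{equation}
Hence the continuous map $(\lambda,\mu):\HH\to\bar C^2$ is proper.

\subsection{Approximation by simple curves}\label{dyson}
The derivation $f\mapsto\langle\nabla\log h,\nabla f\rangle$ preserves the invariant
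polynomials and lowers degrees by $2$. Its flow $\Phi_\tau$ on $\R^r$ is thus polynomial,
and it is weighted homogeneous if $\tau$ has weight $2$. On $C$ it is the flow of the
equation
\begin{equation}\label{ode}
\dot v=\nabla\log h(v)=\sum_{\alpha>0}\frac{\alpha}{\langle\alpha,v\rangle}.
\end{equation}
The next proposition is due to Nuij \cite{nuij} for the symmetric group.

\begin{prop}\label{nuij}
Let $P\in\HH$ and let $q$ be a nonnegative quadratic form on $\R^2$. Then
$\Phi_{q(s,t)}(P(s,t))$ is a hyperbolic curve, which is strict if $q$ is definite. In
particular $\HH^\circ$ is nonempty and dense in $\HH$.
\end{prop}
\begin{proof}
Along a solution of (\ref{ode}) one has $\frac d{d\tau}|v|^2=2N$. Since $h$ is harmonic,
$$\frac d{d\tau}\log h=|\nabla\log h|^2=-\Delta\log h
=\sum_{\alpha>0}\frac2{\langle\alpha,v\rangle^2}\geq2Nh^{-2/N}.$$
So the solution stays in $C$ for $\tau\geq0$, and $h^2\geq(4\tau)^N$. By continuity
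$\Phi_\tau$ maps $p(V)$ into $p(C)$ when $\tau>0$. The first assertion follows by
homogeneity, and the last one by taking $q=\varepsilon(s^2+t^2)$.
\end{proof}

\begin{lemma}\label{codim}
The set $Y=\HH^\circ\setminus\HH^s$ has codimension at least $2$ in $\A_0$.
\end{lemma}
\begin{proof}
We may assume $r\geq2$, as $Y$ is empty otherwise. The two-dimensional group of real
affine substitutions is transitive on the upper half-plane. So it is enough to show that
the condition that $\delta\circ P$ has a multiple zero at $\mathrm i$ has codimension at
least $4$.

The real linear map $P\mapsto P(\mathrm i)\in\C^r$ is onto, and the singular locus of
$\{\delta=0\}$ has real codimension at least $4$. Let $p(v)$ be a smooth point of
$\{\delta=0\}$. Then $v\neq0$, because $\delta$ has weighted degree $2N>d_r$. Some
derivative $\partial_k\delta$ with $k\geq2$ is nonzero at $p(v)$: otherwise
$0=d(h^2)(v)$ would be a nonzero multiple of $dp_1(v)$. Since $d_k\geq3$, adding
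multiples of $1+z^2$ to $P_k$ gives $P_k'(\mathrm i)$ any complex value without changing
$P(\mathrm i)$. Thus, when $P(\mathrm i)=p(v)$, the equation
$(\delta\circ P)'(\mathrm i)=0$ imposes two more real conditions.
\end{proof}

\section{The period measure}
In this section $P$ is a simple curve. We attach $N$ periods to its differentials, and use
them to define a density on $\HH^s$.

\subsection{The cameral cover}
Let $\Sigma=\{(z,v)\in\C\times V_\C;\ p(v)=P(z)\}$, and let $\Sigma^+$ be its part over
$\im z\geq0$. This is a $W$-cover of the $z$-line. It is branched at the zeros
$\beta_1,\ldots,\beta_N$ of $\delta\circ P$ in the upper half-plane and at their
conjugates. Since these zeros are simple, $P(\beta_j)$ is a smooth point of
$\{\delta=0\}$. So a point of $\Sigma$ over $\beta_j$ is fixed by a single reflection
$s_\alpha$. Near it, $\Sigma$ is smooth with coordinate $\sqrt{z-\beta_j}$, the function
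$\langle\alpha,v\rangle$ has a simple zero, and $s_\alpha$ changes the sign of the
coordinate.

For real $z$ we call $v(z)=v_P(1,z)$ the {\it real branch}. The other branches over $\R$
are its images by $W$. As $z\to+\infty$ it has a convergent expansion
\begin{equation}\label{weight}
v(z)=z\mu+\omega+O(1/z),
\end{equation}
and we call $\omega=\omega(P)\in V$ the {\it weight} of $P$.

For $Q\in\A_1$ define a function from $\Sigma$ to $V_\C$ by
$$\theta_Q=dp(v)^{-1}Q(z).$$
It is $W$-equivariant, and real over $\R$. Its poles are simple and lie at the
ramification points, so the form $\theta_Q\,dz$ is holomorphic on $\Sigma$. Near infinity
$\theta_Q$ is holomorphic in $1/z$. Its limit $\theta_Q(\infty)$ along the real branch, as
$z\to+\infty$, is the image by $dp(\mu)^{-1}$ of the coefficients of $z^{d_k-1}$ in the
$Q_k$. In particular $\theta_Q(\infty)=0$ if and only if $Q\in\A_2$.

\subsection{Periods}
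A {\it system of cuts} consists of disjoint simple arcs $L_1,\ldots,L_N$, where $L_j$
joins a real point to $\beta_j$ through the upper half-plane. Continue the real branch
along $L_j$, and let $\alpha_j$ be the positive root orthogonal to its final value. The
{\it periods} of $Q$ are the real numbers
$$y_j(Q)=\im\int_{L_j}\langle\alpha_j,\theta_Q\rangle\,dz,\qquad j=1,\ldots,N.$$
Let $u=\im\int\theta_Q\,dz$, normalized to vanish on the real branch. Follow $L_j$, turn
around $\beta_j$, and come back. By the local description of $\Sigma$, this transforms the
pair $(v,u)$ by
\begin{equation}\label{holo}
(v,u)\mapsto(s_{\alpha_j}v,\ s_{\alpha_j}u+y_j\alpha_j).
\end{equation}

\begin{lemma}\label{hurwitz}
The periods for two systems of cuts are related by a matrix of determinant $\pm1$ which
does not depend on $Q$.
\end{lemma}
\begin{proof}
Two systems are related by isotopies, renumberings and elementary Hurwitz moves (see
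\cite{agv}, chapter 2). Such a move makes a cut $L_2$ first go around the end of a
neighbouring cut $L_1$. By (\ref{holo}) it replaces $y_2$ by
$\pm(y_2-\langle\alpha_1,\alpha_2\rangle y_1)$, and leaves the other periods unchanged.
\end{proof}

\begin{lemma}\label{max}
Suppose that the periods of $Q\in\A_1$ vanish, and let $\xi=\theta_Q(\infty)$. Then $u$
defines an equivariant harmonic function on $\Sigma^+$, which vanishes over $\R$. On the
sheet (\ref{weight}) one has $u=\xi\im z+O(1/|z|)$. Moreover $|\theta_Q|\leq|\xi|$ over
$\R$.
\end{lemma}
\begin{proof}
By (\ref{holo}), $u$ has the same monodromy as $v$. This gives the first assertion. On the
sheet (\ref{weight}), write $\theta_Q=\xi+\eta/z+\cdots$, with coefficients in $V$. Then
$u=\xi\im z+\eta\arg z+O(1/|z|)$, and $\eta=0$ because $u$ vanishes over the negative
axis. The subharmonic function $|u|-|\xi|\im z$ vanishes over $\R$ and tends to $0$ at
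infinity, so it is nonpositive. Taking the normal derivative over $\R$ gives the last
assertion.
\end{proof}

If $\xi=0$ the lemma gives $Q=0$. Counting dimensions, we see that
\begin{equation}\label{iso}
Q\mapsto(\theta_Q(\infty),y(Q))\ \text{ is an isomorphism from $\A_1$ onto }V\times\R^N .
\end{equation}

\begin{definition}
Let $Z(P)>0$ be the absolute value of the determinant of $y:\A_2\to\R^N$. The period
measure is the measure on $\HH^s$ given by
$$m(dP)=h(\mu(P))\,Z(P)\,dP .$$
\end{definition}
By lemma \ref{hurwitz} it does not depend on the cuts.

\subsection{Invariance}
\begin{prop}\label{inv}
The density $h(\mu)Z$, and hence the measure $m$, is invariant under the linear
substitutions of $(s,t)$ with determinant $\pm1$.
\end{prop}
\begin{proof}
A real translation of $z$ changes neither $\mu$ nor $Z$. So it is enough to consider the
exchange $\tilde P(s,t)=P(t,s)$, and to prove that $h(\mu)Z(P)=h(\lambda)Z(\tilde P)$.

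Choose cuts which all start on the positive axis. For $Q\in\A_1$ let
$$y_j^*(Q)=\im\int_{L_j}\langle\alpha_j,\theta_Q\rangle\,\frac{dz}z .$$
Let $D_0$ and $D_\infty$ be the absolute determinants of the maps
$Q\mapsto(\theta_Q(0),y^*(Q))$ and $Q\mapsto(\theta_Q(\infty),y^*(Q))$. The kernel of
$Q\mapsto\theta_Q(0)=dp(\lambda)^{-1}Q(0)$ is $z\A_2$, and $y^*(zQ)=y(Q)$. Therefore
$D_0=Z(P)/\kappa h(\lambda)$. Reversing the coefficients of the $Q_k$, and transporting
the cuts by $z\mapsto1/\bar z$, we get in the same way
$D_\infty=Z(\tilde P)/\kappa h(\mu)$.

Now continue $\im\int\theta_Q\,dz/z$ from the positive axis to the negative axis. Along a
small half-circle we arrive at the constant $\pi\theta_Q(0)$, and along a large one at
$\pi\theta_Q(\infty)$. The two routes differ by a loop around the $\beta_j$, whose effect
is a product of maps (\ref{holo}) with $y^*$ in place of $y$. It follows that
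$$\theta_Q(\infty)=w\,\theta_Q(0)+\rho(y^*(Q)),$$
where $w\in W$ and the linear map $\rho:\R^N\to V$ do not depend on $Q$. Thus
$D_0=D_\infty$.
\end{proof}

\section{Deformations with fixed periods}
In this section we fix $\lambda\in C$, and we move $\mu$ or $\nu$ while keeping the
periods of the curve constant. Let $\A(\lambda)$ be the affine space
$\{P\in\A_0;\ P(0)=p(\lambda)\}$, and let $M=\HH^s\cap\A(\lambda)$. Let $m_\lambda$ be the
measure on $M$ with density $h(\mu)Z$.

\subsection{Action coordinates}
Choose cuts avoiding $0$, which vary continuously with $P$ near a point of $M$, and put
$$I_j(P)=\im\int_{L_j}\langle\alpha_j,v\rangle\,\frac{dz}z .$$
Up to a constant factor, this is the integral of the same form over a closed contour
around $L_j\cup\bar L_j$. The contour can be kept fixed as $P$ varies, so we may
differentiate under the integral. A tangent vector to $M$ is $\dot P=zQ$ with $Q\in\A_1$,
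and we find
\begin{equation}\label{var}
\dot v=z\theta_Q,\qquad\dot\mu=\theta_Q(\infty),\qquad\dot I_j=y_j(Q).
\end{equation}
By (\ref{iso}), $(\mu,I)$ is a local system of coordinates on $M$. The leading
coefficients of $P$ are $p(\mu)$, and the Jacobian of $I$ with respect to the other
coefficients is $Z$. Hence
\begin{equation}\label{coord}
m_\lambda=\kappa\,h(\mu)^2\,d\mu\,dI .
\end{equation}
For $\xi\in V$, let $X_\xi$ be the vector field on $M$ defined by $\dot\mu=\xi$,
$\dot I=0$. By lemma \ref{hurwitz} it does not depend on the cuts. By (\ref{var}) and lemma
\ref{max},
$$X_\xi\,\nu=\Pi\xi,$$
where $\Pi=\Pi(P)$ is a linear map of $V$ with norm at most $1$.

\begin{lemma}\label{range}
For any simple curve, $|\nu-\mu|\leq|\lambda|$.
\end{lemma}
\begin{proof}
Take $Q=dP/dz$, so that $\theta_Q=dv/dz$ and $\theta_Q(\infty)=\mu$. Its periods vanish,
since $\langle\alpha_j,v\rangle$ is real at the origin of $L_j$ and zero at its end. Lemma
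\ref{max} gives $|\nu-\lambda|=|v(1)-v(0)|\leq|\mu|$. Now exchange $s$ and $t$.
\end{proof}

\subsection{Reciprocity}
The substitution $(gP)(s,t)=P(s+t,t)$ preserves $M$. It preserves $m_\lambda$ by
proposition \ref{inv}, and $\mu(gP)=\nu(P)$. Let $X'_\xi$ be the pull-back of $X_\xi$ by
$g$, so that $X'_\xi\,\nu=\xi$.

\begin{prop}\label{recip}
One has $X'_\xi\,\mu=\Pi^*\xi$, where $\Pi^*$ is the transpose of $\Pi$.
\end{prop}
\begin{proof}
Let $\xi,\xi'\in V$. Let $u$ be the function of lemma \ref{max} associated with $X_\xi$ at
$P$, and $u'$ the one associated with $X_{\xi'}$ at $gP$. The cameral cover of $gP$ is
identified with that of $P$ by $(z',v')=(z/(1-z),\,v/(1-z))$. In these terms
$$u'=\im\int\frac{\dot v\,dz}{z(1-z)^2},\qquad\dot v=X'_{\xi'}v .$$
Both functions are harmonic and equivariant on $\Sigma^+$, and vanish over $\R$, except
that $u'$ is singular over $z=1$. Put $\dot\mu=X'_{\xi'}\mu$. On the sheets which continue
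the real branch we have
\begin{align*}
u&=\Pi\xi\,\im z+O(|z-1|^2),&u'&=\xi'\,\frac{\im z}{|z-1|^2}+O(|z-1|)&&(z\to1),\\
u&=\xi\,\im z+O(|z|^{-1}),&u'&=\dot\mu\,\frac{\im z}{|z|^2}+O(|z|^{-2})&&(z\to\infty).
\end{align*}
These expansions can be differentiated. The form
$\langle u,*du'\rangle-\langle u',*du\rangle$ is closed and $W$-invariant. Integrate it
over the boundary of $\Sigma^+$, deprived of small half-discs over $1$ and $\infty$. The
part over $\R$ contributes nothing. In the limit, each of the $|W|$ half-circles over $1$
contributes $\pi\langle\Pi\xi,\xi'\rangle$, and each of those over $\infty$ contributes
$-\pi\langle\xi,\dot\mu\rangle$. Thus
$\langle\xi,\dot\mu\rangle=\langle\Pi\xi,\xi'\rangle$.
\end{proof}

\subsection{Integration by parts}
The field $X_\xi$ preserves $d\mu\,dI$ locally. The next result says that no mass escapes
through the singular curves.

\begin{prop}\label{ibp}
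For almost every $\lambda\in C$ the following holds. Let $K$ be a compact subset of $C$.
Then $\{P\in M;\ \mu(P)\in K\}$ has finite measure. If $\varphi\in C^1(M)$ vanishes outside
this set, and if $\varphi$ and $X_\xi\varphi$ are bounded, then
$$\int_MX_\xi\varphi\ d\mu\,dI=0 .$$
\end{prop}
The proof is given in the appendix.

\section{The Littlewood-Richardson and Duistermaat-Heckman measures}
We can now compare the curves with the crystals.

\subsection{The main result}
\begin{theorem}\label{main}
Let $W$ be a finite irreducible Coxeter group.
\begin{enumerate}[(i)]
\item The image of the period measure $m$ by $(\lambda,\mu,\nu)$ is a positive constant
times
$$h(\lambda)^2h(\mu)^2\,\gamma_{\lambda,\mu}(d\nu)\,d\lambda\,d\mu .$$
\item For $\lambda,\mu,\nu\in\bar C$, the crystal $B(\nu)$ is a component of
$B(\lambda)\otimes B(\mu)$ if and only if there is a hyperbolic curve $P$ with
$$P(1,0)=p(\lambda),\qquad P(0,1)=p(\mu),\qquad P(1,1)=p(\nu).$$
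\item Under $m$, the conditional law of the weight $\omega$, given $(\lambda,\mu)$, is the
Duistermaat-Heckman measure $\Dh_\lambda$.
\end{enumerate}
\end{theorem}
The theorem is proved in section \ref{pf}. We first give some consequences of (ii).

\begin{cor}
Let $E$ be a finite dimensional real vector space. Let $P:E\to\R^r$ be a polynomial map
with values in $p(V)$, such that $P_k$ is homogeneous of degree $d_k$. Write $P=p\circ v$
with $v:E\to\bar C$. Then $(v(x),v(y),v(x+y))\in\Gamma$ for all $x,y\in E$.
\end{cor}
\begin{proof}
The curve $P(sx+ty)$ is hyperbolic.
\end{proof}
Thus the analogues of Horn's inequalities hold for any such system of polynomials, whether
or not it comes from a group action.

\begin{cor}
Let $\phi_\tau$ be the flow of (\ref{ode}), extended to $\bar C$. If
$(\lambda,\mu,\nu)\in\Gamma$ and $a,b,c\geq0$ satisfy the triangle inequalities, then
$(\phi_{a^2}\lambda,\phi_{b^2}\mu,\phi_{c^2}\nu)\in\Gamma$.
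\end{cor}
\begin{proof}
Apply proposition \ref{nuij} with the form $q$ whose values at $(1,0)$, $(0,1)$, $(1,1)$
are $a^2$, $b^2$, $c^2$.
\end{proof}

\begin{example}
For the dihedral group $I_2(n)$, $n\geq3$, take $V=\C$ and
$p(v)=(|v|^2,\operatorname{Re}v^n)$. A hyperbolic curve is a nonnegative quadratic form
$q$, together with a binary form $f$ of degree $n$ such that $f^2\leq q^n$. The form $q$
is determined by $|\lambda|,|\mu|,|\nu|$. When it is definite, the restriction of $f$ to
its unit circle is a trigonometric polynomial bounded by $1$, with frequencies
$n,n-2,\ldots,-n$. So the tensor product rule of $I_2(n)$ determines exactly which values
such a polynomial can take at three given points.
\end{example}

\subsection{Proof of theorem \ref{main}}\label{pf}
We prove (i) in four steps. Let $\sigma$ be the measure $h(v)^2dv$ on $C$.

\medskip
{\it First step: the marginals.} Fix $\lambda$ as in proposition \ref{ibp}, and take
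$\varphi=F(\mu)$ with $F\in C_c^\infty(C)$. We see that the image of $d\mu\,dI$ by $\mu$
is a Radon measure on $C$ whose derivatives vanish. So it equals $A(\lambda)\,d\mu$ for a
finite constant $A(\lambda)$. By (\ref{coord}), the image of $m$ by $(\lambda,\mu)$ is
$$\kappa^2h(\lambda)A(\lambda)h(\mu)^2\,d\lambda\,d\mu .$$
This is symmetric by proposition \ref{inv}. Hence $A$ is almost everywhere a constant
multiple of $h$. The constant is positive, since $\HH^s$ is nonempty by proposition
\ref{nuij} and lemma \ref{codim}.

Let $\pi_{\lambda,\mu}$ be the conditional law of $\nu$ given $(\lambda,\mu)$. It remains
to show that $\pi_{\lambda,\mu}=\gamma_{\lambda,\mu}$ almost everywhere. Keeping $\lambda$
fixed, normalize $m_\lambda$ to a measure $\bar m$ whose image by $\mu$ is $\sigma$. Its
image by $\nu$ is also $\sigma$, because $g$ preserves it. The conditional expectations
$$TH(\mu)=\E[H(\nu)\,|\,\mu],\qquad T^*F(\nu)=\E[F(\mu)\,|\,\nu]$$
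are adjoint contractions of $L^2(\sigma)$. By lemma \ref{range} their kernels are
supported by $|\nu-\mu|\leq|\lambda|$.

\medskip
{\it Second step: $T$ commutes with the Laplacian.} Let $F,H\in C_c^\infty(C)$. Apply
proposition \ref{ibp} to $F(\mu)H(\nu)$. Using (\ref{coord}) we get
$$\int_C\partial_\xi F\ TH\,d\mu
=-\int_CF\ \E\big[\langle\nabla H(\nu),\Pi\xi\rangle\,|\,\mu\big]\,d\mu .$$
The same argument applies to $X'_\xi$. With proposition \ref{recip} this gives, in the
sense of distributions,
\begin{equation}\label{grad}
\nabla TH=\E[\Pi^*\nabla H(\nu)\,|\,\mu],\qquad
\nabla T^*F=\E[\Pi\nabla F(\mu)\,|\,\nu].
\end{equation}
In particular $TH$ and $T^*F$ are Lipschitz on $C$, with bounded support. For such a
function $f$, the product $hf$ is in the Sobolev space $H^1_0(C)$. Since $h$ is harmonic,
$$\EE(f,f):=\int_C|\nabla(hf)|^2\,dv=\int_C|\nabla f|^2\,d\sigma .$$
The form $\EE$ is closed on $\mathcal D=h^{-1}H_0^1(C)$, with core $C_c^\infty(C)$. By
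(\ref{grad}), Jensen's inequality and $\|\Pi\|\leq1$, neither $T$ nor $T^*$ increases
$\EE$ on this core. So both are bounded on $\mathcal D$. Moreover (\ref{grad}) gives
$$\EE(F,TH)=\int\langle\Pi\nabla F(\mu),\nabla H(\nu)\rangle\,d\bar m=\EE(T^*F,H),$$
and the equality of the outer terms extends to $F,H\in\mathcal D$. Let $L$ be the
self-adjoint operator of $\EE$. For $H$ in its domain and $F\in\mathcal D$, we get
$\EE(F,TH)=\langle T^*F,LH\rangle=\langle F,TLH\rangle$. Thus $TH$ is in the domain of
$L$, and $LTH=TLH$.

\medskip
{\it Third step: $T$ is a Fourier multiplier.} Identify $f\in L^2(\sigma)$ with the
alternating extension of $hf$ to $V$. Then $L$ becomes $-\Delta$, so $T$ commutes with
$U_t=e^{\mathrm it\Delta/2}$. Let $\psi\in C_c^\infty(V)$ be $W$-invariant, with Lipschitz
constant $c$, and let $\psi_t$ be the multiplication by $\psi(v/t)$. We use the standard
formula
$$U_t^{-1}\psi_tU_t=e^{-\mathrm i|v|^2/2t}\,\psi(-\mathrm i\nabla)\,e^{\mathrm i|v|^2/2t}.$$
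It shows that the left side tends strongly to $\psi(-\mathrm i\nabla)$ as $t\to\infty$. On
the other hand, the kernel of $T$ is nonnegative and has range $|\lambda|$, so that
$$\big|[T,\psi_t]f\big|\leq\frac{c|\lambda|}t\,T|f| .$$
It follows that
$[T,\psi(-\mathrm i\nabla)]=\lim U_t^{-1}[T,\psi_t]U_t=0$.

In our identification the Fourier transform becomes, up to constants, the unitary map
$$f\mapsto\hat f(\zeta)=\int_Cf(v)J_v(\mathrm i\zeta)\,\sigma(dv)$$
of $L^2(\sigma)$. The operators $\psi(-\mathrm i\nabla)$ become multiplications, which
generate the maximal abelian algebra $L^\infty(C)$. Therefore
$\widehat{T^*F}=\tau_\lambda\hat F$ for some bounded function $\tau_\lambda$. Letting $F$
run through a countable dense subset of $C_c(C)$, we obtain, for almost every
$(\mu,\zeta)$,
$$G(\lambda,\mu,\zeta):=\int J_\nu(\mathrm i\zeta)\,\pi_{\lambda,\mu}(d\nu)
=\tau_\lambda(\zeta)J_\mu(\mathrm i\zeta).$$

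\medskip
{\it Fourth step: the multiplier.} The quotient
$G(\lambda,\mu,\zeta)/J_\lambda(\mathrm i\zeta)J_\mu(\mathrm i\zeta)$ is defined almost
everywhere, and we have just seen that it does not depend on $\mu$. The exchange of $s$
and $t$ preserves $m$, fixes $\nu$, and exchanges $\lambda$ and $\mu$. So the quotient does
not depend on $\lambda$ either. By (\ref{proper}) it tends to $1$ as $(\lambda,\mu)\to0$,
hence it equals $1$. By analyticity in $\zeta$, the measure $\pi_{\lambda,\mu}$ satisfies
(\ref{product}) for almost every $(\lambda,\mu)$. This proves (i).

\medskip
We now prove (ii). The density of $m$ is positive on $\HH^s$, which is dense in $\HH$ by
proposition \ref{nuij} and lemma \ref{codim}. So the support of $m$ is $\HH$. The map
$(\lambda,\mu,\nu)$ is continuous and proper on $\HH$, hence its image is the support of
the image of $m$. By (i) and lemma \ref{supp}, this support is $\Gamma$.

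Finally we prove (iii). For a positive integer $n$, the substitution $P(z)\mapsto P(nz)$
preserves $\lambda$ and the $I_j$. It changes $\mu$ into $n\mu$ and $\nu$ into $v(n)$. By
(\ref{coord}) it multiplies $m$ by a constant. Thus the conditional law of $v(n)$, given
$(\lambda,\mu)$, is $\gamma_{\lambda,n\mu}$. As $n\to\infty$, $v(n)-n\mu$ tends to
$\omega$ by (\ref{weight}), and its law tends to $\Dh_\lambda$ by property (c) of section
\ref{recall}. \qed

\section{Appendix}
Here we prove proposition \ref{ibp}. We may assume that $|\xi|=1$ and that $K$ is a
polytope. Put $n=\dim M=N+r$.

We use the following facts. The integral over $[0,1]$ of a bounded semialgebraic function
depending on parameters is definable in the structure $\R_{\mathrm{an},\exp}$ (\cite{cm},
theorem 1.3). This structure is o-minimal \cite{dm}. So the cell decomposition,
monotonicity and uniform finiteness theorems of \cite{dries} apply, together with the
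usual properties of dimension.

\subsection{A definable choice of cuts}
Let $Y'$ be the set of simple curves for which two $\beta_j$ have the same modulus, or one
is purely imaginary. It is semialgebraic. It has empty interior, since a small generic
translation of $z$ moves any curve out of it. Using also lemma \ref{codim}, we see that
for almost every $\lambda$
$$\dim(Y\cap\A(\lambda))\leq n-2,\qquad\dim(Y'\cap\A(\lambda))\leq n-1 .$$
Fix such a $\lambda$. Let $M_K=\{P\in M;\ \mu(P)\in K\}$ and $M_K'=M_K\setminus Y'$.

By (\ref{proper}), the closure of $M_K$ is a compact subset of $\HH$. On it, the
polynomial $\delta(P(z))$ has bounded coefficients, its constant term is $h(\lambda)^2$,
and its leading coefficient $h(\mu)^2$ is bounded below. So its zeros stay in a fixed
compact annulus of $\C\setminus\{0\}$, over which all branches of $v$ are uniformly
bounded. Let $D(P)$ be the discriminant of this polynomial. A real zero is necessarily
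multiple, because $\delta\circ P\geq0$ on $\R$. Hence $M_K$ is exactly the part of its
closure where $D\neq0$.

For $P\in M_K'$, number the $\beta_j$ by increasing modulus. Let $L_j$ be the shortest arc
of the circle $|z|=|\beta_j|$ which joins $\R$ to $\beta_j$. This is a system of cuts, and
it varies continuously with $P$. It defines a map
$$\Psi=(\mu,I):M_K'\to\R^n .$$
Each $|I_j|$ is at most a constant times the angle of $L_j$, so $\Psi$ is bounded. The
continuation of the real branch along $L_j$ is semialgebraic in $P$ and in the point of
$L_j$, by semialgebraic triviality. So $\Psi$ is definable.

The map $\Psi$ is the restriction of a local diffeomorphism. Its fibres are discrete and
definable, hence of bounded cardinality. Since $\Psi$ is bounded, the measure $d\mu\,dI$
of $M_K$ is finite. This is the first assertion of the proposition.

\subsection{The singular curves}
Let $F_\varepsilon$ be the closure of $\Psi(M_K'\cap\{|D|\leq2\varepsilon\})$. Let
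$\operatorname{pr}$ be the orthogonal projection of $\R^n$ along $(\xi,0)$.

\begin{lemma}\label{null}
The $(n-1)$-dimensional measure of $\operatorname{pr}F_\varepsilon$ tends to $0$ with
$\varepsilon$.
\end{lemma}
\begin{proof}
The $F_\varepsilon$ are compact and decrease as $\varepsilon\to0$. So it is enough to show
that the projection of their intersection is negligible. A point of this intersection is a
limit of points $\Psi(P_i)$, where $P_i\to P_*\in\HH$ and $D(P_*)=0$.

If $P_*$ is not strict, then $\delta\circ P_*$ has a real zero. Along a subsequence, the
angle of some $L_j$ tends to $0$. The limit point thus lies in the hyperplane $I_j=0$,
whose projection is a hyperplane.

If $P_*$ is strict, it belongs to $Y\cap\A(\lambda)$. We claim that each such $P_*$ gives
only finitely many limit points. Passing to a subsequence, we may assume that the roots
$\alpha_j$ are constant, and that each $L_j$ converges to one of the finitely many
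circular arcs joining $\R$ to a zero of $\delta\circ P_*$. The zeros of
$\delta\circ P_*$ divide this arc into finitely many open arcs. After a further
extraction, the branch of $v$ converges on each of them to one of the $|W|$ branches for
$P_*$. By dominated convergence, the limit of $I_j$ has finitely many possible values, as
claimed. The part of the closure of the graph of $\Psi$ which lies over
$Y\cap\A(\lambda)$ is therefore definable, with finite fibres. Its dimension is at most
$n-2$, so its image in $\R^{n-1}$ is negligible.
\end{proof}

\subsection{Proof of proposition \ref{ibp}}
Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$. Put $\chi_\varepsilon=\chi(|D|/\varepsilon)$. The function
$\chi_\varepsilon\varphi$ has compact support in $M$, and $X_\xi$ preserves $d\mu\,dI$.
Therefore
\begin{equation}\label{cutoff}
\int_M\chi_\varepsilon\,X_\xi\varphi\ d\mu\,dI
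=-\int_M\varphi\,X_\xi\chi_\varepsilon\ d\mu\,dI .
\end{equation}
The map $\Psi$ sends $X_\xi$ to the constant field $(\xi,0)$. By o-minimality there is an
integer $k$ with the following property. The inverse image by $\Psi$ of any line parallel
to $(\xi,0)$ is a union of at most $k$ points and arcs, where each arc maps injectively to
the line and $|D|$ is monotone on it. The total variation of $\chi_\varepsilon$ on this
inverse image is at most $k$, and it is zero unless the line meets $F_\varepsilon$. By
change of variables and Fubini's theorem,
$$\int_{M_K}|X_\xi\chi_\varepsilon|\ d\mu\,dI\leq k\,
\mathrm{Leb}_{n-1}(\operatorname{pr}F_\varepsilon).$$
By lemma \ref{null}, the right side of (\ref{cutoff}) tends to $0$. Its left side tends to
$\int_MX_\xi\varphi\ d\mu\,dI$ by dominated convergence. \qed

\end{document}
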